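\documentclass[12pt]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ul}{\underline}
\newcommand{\m}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[A bijective proof of Steinberg's theorem]{A bijective proof of Steinberg's theorem:\\ unipotent elements and the cut-and-paste problem}
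\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg proved that a connected reductive group with $N$ positive roots has exactly $q^{2N}$ unipotent elements over the field with $q$ elements. We give a bijective proof that is the same for all root systems and all characteristics. The bijection is algebraic: the unipotent variety of any quasi-split group can be cut into finitely many pieces that reassemble into an affine space. It also preserves the cosets of a Borel subgroup, and so proves Kawanaka's refinement of Steinberg's formula. The same method applies to the nilpotent cones of the Lie algebra and of its dual. Our constructions rest on a sieve with signed sets and on a cancellation procedure that makes the involution principle terminate over infinite fields. As a by-product, we answer the cut-and-paste question of Larsen and Lunts affirmatively for a class of linear varieties.
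\end{abstract}

\maketitle

\section{Introduction}

A bijective proof of a counting formula over a finite field should do more than match two sets for each $q$ separately. Ideally it is a single rule, written in terms of field operations, that works over all extensions of the ground field at once. Such a rule cuts one variety into finitely many pieces and assembles the other variety from them, and so it explains why the two have the same number of points. A classical formula that calls for such an explanation is \emph{Steinberg's theorem} \cite[Theorem 15.1]{St68}: if $G$ is a connected reductive group over $\F_q$ with $N$ positive roots, then the number of unipotent elements of $G(\F_q)$ is
$$q^{2N}.$$
Thus the unipotent variety, singular as it is, has as many points as an affine space. To the best of our knowledge, no bijective proof for general $G$ has been known, nor has it been known whether this variety can be cut and pasted into an affine space. The present paper settles both questions.

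For $\GL_n$ the formula counts nilpotent matrices and goes back to Fine and Herstein \cite{FH} and to P.~Hall. This case has several combinatorial proofs. Crabb \cite{Crabb} imitated the Pr\"ufer code, Brouwer, Gow and Sheekey \cite{BGS} used the Fitting decomposition, and Leinster \cite{Lei} found a bijection with one extra factor, which has since been extended to cyclic quivers \cite{CILR,HI}. These arguments depend on the linear algebra of $\GL_n$. Lusztig \cite{Lus} obtained the formula for the classical groups by a direct count. For general $G$, Steinberg used the character that bears his name. Springer \cite{Spr1} expressed the characteristic function of the unipotent set as an alternating sum over parabolic subgroups, and M{\o}ller \cite{Mol} related the theorem to an identity of Solomon by means of Euler characteristics. Our sieve is a bijective counterpart of Springer's formula.

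In order to say what we mean by a single rule, fix a perfect field $k$ and an algebraically closed extension $\Omega$ of infinite transcendence degree. We identify a $k$-variety with its set of $\Omega$-points. A \emph{constructible set} is a finite union of locally closed $k$-subvarieties of a $k$-variety, and a map is \emph{constructible} if its graph is. We write $X\approx Y$ if there is a constructible bijection from $X$ to $Y$. In characteristic $0$, this says that $X$ and $Y$ are \emph{piecewise isomorphic}, that is, they have finite partitions into locally closed subvarieties which are isomorphic in pairs. In characteristic $p$, the formulas on the pieces may also involve $p$-th roots.

Piecewise isomorphic varieties have the same class in the Grothendieck ring of varieties. Larsen and Lunts \cite[Question 1.2]{LL} asked for the converse. It holds in some cases, see \cite{LiuS,GLM}, but Borisov \cite{Bor18} showed that it fails in general. Hence an inclusion--exclusion argument, even one that is valid in the Grothendieck ring, does not by itself produce a constructible bijection.

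\subsection*{The unipotent variety}
Our main construction involves the following objects.
\begin{itemize}
\item Let $G$ be a connected reductive group over $k$ that is \emph{quasi-split}, which means that it has a Borel subgroup $B$ defined over $k$. This is automatic if $k$ is finite or algebraically closed.
\item Let $T\subseteq B$ be a maximal torus defined over $k$, and let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup containing $T$. With $N=\dim U$, the product $UU^-\cong U\times U^-$ is isomorphic to $\A^{2N}$.
\item Let $\cU\subseteq G$ be the variety of unipotent elements.
\end{itemize}

Since later steps use the maps that are built in earlier ones, we present our results as Problems followed by Constructions, in the manner of Fischer and Konvalinka \cite{FK1,FK2}. Each Construction includes the proof that it works.

\begin{problem}\label{prob:main}
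Given a quasi-split group $G$, construct a constructible bijection
$$\Psi\colon UU^-\longrightarrow \cU$$
such that $\Psi(y)B=yB$ for all $y\in UU^-$.
\end{problem}

Suppose that $\Psi$ has been constructed. For $k=\F_q$, it restricts to a bijection on $\F_{q^r}$-points for every $r$, and it is evaluated with a number of field operations that does not depend on $r$. This proves Steinberg's theorem
$$|\cU(\F_q)|=|U(\F_q)|\cdot|U^-(\F_q)|=q^{2N}$$
and also the refined formula
$$|(\cU\cap gB)(\F_q)|=|(UU^-\cap gB)(\F_q)|\qquad\text{for all } g\in G(\F_q),$$
which is due to Kawanaka \cite{Kaw} and was put into this form by Trinh \cite{Tri}. For $k=\C$, we obtain that $\cU$ is piecewise isomorphic to $\A^{2N}$, and that $\cU\cap gB$ is piecewise isomorphic to $UU^-\cap gB$. The hypothesis on $G$ cannot be weakened: we will see that, for a connected reductive group over a perfect field,
\begin{equation}\label{eq:iff}
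\cU\approx\A^{2N}\quad\text{if and only if}\quad G\text{ is quasi-split.}
\end{equation}

There is a natural candidate for $\Psi$, namely the map $uv\mapsto uvu^{-1}$ with $u\in U$ and $v\in U^-$. It was studied from a topological point of view in \cite{Tri}. It preserves cosets, but it is in general neither injective nor surjective. For $\SL_2$ our construction repairs it by keeping $u$ when $v=1$. The case $q=3$ is displayed next.
$$\begin{array}{ccc}
\m1001\leftrightarrow\m1001 &\quad \m1101\leftrightarrow\m1101 &\quad \m1201\leftrightarrow\m1201\\[2mm]
\m1011\leftrightarrow\m1011 &\quad \m2111\leftrightarrow\m2210 &\quad \m0211\leftrightarrow\m0212\\[2mm]
\m1021\leftrightarrow\m1021 &\quad \m0121\leftrightarrow\m0122 &\quad \m2221\leftrightarrow\m2120
\end{array}$$

\subsection*{The nilpotent cones}
Let $\fv$ be the Lie algebra $\fg$ of $G$ or its dual $\fg^*$; in small characteristic these can be different $G$-modules. Let $\fn\subseteq\fv$ be $\Lie U$ in the first case and the annihilator of $\Lie B$ in the second. The \emph{nilpotent cone} of $\fv$ is $\cN=G\cdot\fn$.

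\begin{problem}\label{prob:nil}
Given a quasi-split group $G$ and $\fv\in\{\fg,\fg^*\}$, construct a constructible bijection
$$\A^{2N}\longrightarrow\cN.$$
\end{problem}

This gives a bijective proof of $|\cN(\F_q)|=q^{2N}$. For this formula see Springer \cite{Spr2} in the case of $\fg$, and Clarke and Premet \cite{CP} in the case of $\fg^*$.

\subsection*{Linear sets}
The cancellation procedure behind these bijections has nothing to do with groups. Call \emph{linear} the members of the smallest class of constructible sets that contains $\emptyset$ and all affine spaces, and is closed under $\approx$, under finite disjoint unions, and under the removal of a linear subset of smaller dimension. This is a variant of the linear varieties of \cite{Tot}, with a condition on dimensions added.

\begin{problem}\label{prob:linear}
Given linear sets $X$ and $Y$ over $\C$ with the same class in the Grothendieck ring, construct a piecewise isomorphism $X\to Y$.
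\end{problem}

For instance, complements of complex hyperplane arrangements are linear, by deletion and restriction. Two arrangements with the same characteristic polynomial therefore have piecewise isomorphic complements.

\subsection*{Structure of the paper}
Section~\ref{sect:signed} sets up signed sets and the sieve in the constructible setting. Section~\ref{sect:cancel} shows how to cancel a summand of small dimension and solves Problem~\ref{prob:linear}. In Section~\ref{sect:pre} we collect what we need about reductive groups. In Section~\ref{sect:sieve} we apply the sieve to the Springer resolution, which already gives a bijection over each finite field. Problems~\ref{prob:main} and~\ref{prob:nil} are solved in Section~\ref{sect:final}.

\section{Constructible signed sets and sijections}\label{sect:signed}

We use the following standard facts, which are consequences of quantifier elimination for algebraically closed fields; see \cite[\S3.2]{Mar}. For a point $t$, we denote by $k\langle t\rangle$ the perfect closure of the field generated over $k$ by the coordinates of $t$. The empty set has dimension $-\infty$.

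\begin{itemize}
\item[(C1)] Images, preimages, compositions and inverses preserve constructibility. If a constructible map $X\to Y$ has fibres of dimension at most $e$, then $\dim X\le\dim Y+e$. In particular, constructible bijections preserve dimension.
\item[(C2)] A set that is constructible over $\bar k$ and stable under $\operatorname{Aut}(\Omega/k)$ is constructible over $k$.
\item[(C3)] Constructible maps send $K$-points to $K$-points for every perfect field $K$ with $k\subseteq K\subseteq\Omega$.
\item[(C4)] Let $X\to M$ and $Y\to M$ be constructible maps with fibres $X_t$ and $Y_t$. If $X_t\approx Y_t$ over $k\langle t\rangle$ for every $t\in M$, then there is a constructible bijection $X\to Y$ that commutes with the maps to $M$. If every $X_t$ has a point over $k\langle t\rangle$, then $X\to M$ has a constructible section.
\end{itemize}
To see (C4), note that a formula which works at $t$ works on a constructible subset of $M$ containing $t$, and that every cover of $M$ by constructible subsets has a finite subcover.

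\medskip

The next notions are those of \cite[\S2]{FK1} and \cite[\S2]{FK2}, with finite sets replaced by constructible ones.

\begin{definition}
A \emph{signed set} is a pair $\ul A=(A^+,A^-)$ of disjoint constructible sets, and a constructible set $X$ is regarded as the signed set $(X,\emptyset)$. A \emph{sijection} $\ul A\Rightarrow\ul A'$ is a constructible bijection $A^+\sqcup A'^-\to A^-\sqcup A'^+$.
\end{definition}

A chain of sijections from $X$ to $Y$ yields a bijection $X\sqcup R\to Y\sqcup R$, where $R$ is made of the intermediate sets. If $R$ is finite, it is removed by the involution principle of Garsia and Milne \cite{GM}.

\begin{problem}\label{prob:GM}
Given a constructible bijection $f\colon X\sqcup R\to Y\sqcup R$ with $R$ finite, construct a constructible bijection $X\to Y$.
\end{problem}

\begin{proof}[Construction]
Starting at $x\in X$, apply $f$ until the result lies in $Y$. Since $f$ is injective and $x\notin R$, no point of $R$ is visited twice. Hence at most $|R|+1$ steps are needed, and the resulting map is constructible. The same procedure with $f^{-1}$ gives its inverse.
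\end{proof}

For infinite $R$ this breaks down. Take $X=\{x\}$, $Y=\{y\}$ and $R=\A^1$, and let $f(x)=0$, $f(-1)=y$ and $f(z)=z+1$ for $z\neq-1$. In characteristic $0$, the path that starts at $x$ never ends. We return to this difficulty in the next section.

The following is the principle of sieve equivalence of Remmel \cite{Rem} and Gordon \cite{Gor}, in a form that respects the Galois action. Let $S$ be a finite set on which $\operatorname{Gal}(\bar k/k)$ acts continuously. We regard $S$, its power set $2^S$ and the set of chains in $2^S$ as $0$-dimensional varieties. Given a constructible map $D\colon E\to 2^S$, we write
$$E_J=\{e\in E\colon J\subseteq D(e)\}\quad\text{for } J\subseteq S,\qquad E^\circ=\{e\in E\colon D(e)=\emptyset\}.$$
A family of maps $f_J$ is called constructible if the map $(J,e)\mapsto f_J(e)$ is.

\begin{problem}\label{prob:sieve}
Given constructible maps $D\colon E\to2^S$ and $D'\colon E'\to 2^S$ and a constructible family of bijections $f_J\colon E_J\to E'_J$ for $J\subseteq S$, construct a constructible set $R$ with $\dim R\le\dim(E'\setminus E'^\circ)$ and a constructible bijection
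$$E'^\circ\sqcup R\longrightarrow E^\circ\sqcup R.$$
\end{problem}

\begin{proof}[Construction]
Let $\ul C$ be the signed set of pairs $(e,J_\bullet)$, where $e\in E$ and $J_\bullet$ is a chain
$$\emptyset=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_m\subseteq D(e),\qquad m\ge0,$$
with sign $(-1)^m$. On the pairs with $D(e)\neq\emptyset$ there is a sign-reversing involution: delete $J_m$ if $J_m=D(e)$, and append $D(e)$ to the chain otherwise. The remaining pairs are positive and correspond to the points of $E^\circ$. Define $\ul C'$ in the same way from $E'$. The map $(e,J_\bullet)\mapsto(f_{J_m}(e),J_\bullet)$ is a sign-preserving bijection from $\ul C$ to $\ul C'$. Thus we have sijections
$$E'^\circ\Longrightarrow\ul C'\Longrightarrow\ul C\Longrightarrow E^\circ,$$
which, written out, are bijections
$$E'^\circ\sqcup C'^-\approx C'^+\approx C^+\approx E^\circ\sqcup C^-\approx E^\circ\sqcup C'^-.$$
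Take $R=C'^-$. The projection $R\to E'\setminus E'^\circ$ has finite fibres, which gives the bound on $\dim R$.
\end{proof}

We use chains because the usual involution, which toggles the smallest element of $D(e)$, does not commute with the Galois action.

\section{Cancellation}\label{sect:cancel}

The idea of this section is to make room for the summand $R$ inside $X$, one piece at a time, so that every piece of $R$ is left again after a single step. Zylev \cite{Zyl} used an idea of this kind to show that equicomplementable polyhedra are equidecomposable. To find room we use a substitution that is familiar from the proof of Noether normalization.

\begin{problem}\label{prob:move}
Given an irreducible $k$-variety $Z$ with $1\le\dim Z<n$ and a non-empty open set $O\subseteq\A^n$, construct a constructible injection from a non-empty open subset of $Z$ to $O$.
\end{problem}

\begin{proof}[Construction]
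Since $k$ is perfect, the function field $k(Z)$ is a finite separable extension of a purely transcendental extension of $k$. It is therefore generated by $\dim Z+1\le n$ elements. Choose generators $z_1,\dots,z_n$ with $z_1$ transcendental over $k$, and a non-zero polynomial $h$ over $k$ that vanishes outside $O$. Then
$$h(z_1,z_2+Y_2,\dots,z_n+Y_n)$$
is a non-zero polynomial in $Y_2,\dots,Y_n$ over $k(Z)$. As $k[z_1]$ is infinite, this polynomial is non-zero at some $y_2,\dots,y_n\in k[z_1]$. The functions $z_1,z_2+y_2,\dots,z_n+y_n$ still generate $k(Z)$, so they embed a non-empty open subset of $Z$ into $\A^n$. On a smaller non-empty open subset, the image avoids the zeros of $h$.
\end{proof}

\begin{problem}\label{prob:cancel}
Given a constructible injection $j\colon O\to X$, where $O\subseteq\A^n$ is open and non-empty, and a constructible bijection $f\colon X\sqcup R\to Y\sqcup R$ with $\dim R<n$, construct a constructible bijection $X\to Y$.
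\end{problem}

\begin{proof}[Construction]
We use induction on $m=\dim R$ and, for fixed $m$, on the number of $m$-dimensional $k$-irreducible components of the closure of $R$. If $R$ is finite, apply Problem~\ref{prob:GM}.

Let $m\ge1$, and let $Z\subseteq R$ be a non-empty open subset of one of these components. The set $f^{-1}(R)$ has dimension $m<n$, so there is a non-empty open set $O'\subseteq O$ such that $j(O')$ is disjoint from $f^{-1}(R)$. By Problem~\ref{prob:move}, after shrinking $Z$ we have a constructible injection
$$\iota\colon Z\longrightarrow j(O')\subseteq X\setminus f^{-1}(R).$$
Let $\tau$ be the involution of $X\sqcup R$ that exchanges $z$ and $\iota(z)$ for $z\in Z$ and fixes all other points. Then $f_1=f\circ\tau$ is a bijection $X\sqcup R\to Y\sqcup R$ with $f_1(Z)\subseteq Y$. Consequently
$$a\longmapsto\begin{cases}f_1(a)&\text{if } f_1(a)\notin Z,\\ f_1(f_1(a))&\text{if } f_1(a)\in Z\end{cases}$$
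is a constructible bijection $X\sqcup(R\setminus Z)\to Y\sqcup(R\setminus Z)$. The closure of $R\setminus Z$ has one $m$-dimensional component fewer than that of $R$, so the induction hypothesis applies.
\end{proof}

Some restriction on $R$ is necessary, by \cite{Bor18}. See Lin and Shinder \cite{LS} for the way in which the dimension of the auxiliary varieties enters into equalities in the Grothendieck ring.

\begin{proof}[Construction for Problem~\ref{prob:linear}]
We claim that every non-empty linear set $X$ satisfies
$$X\sqcup R_X\approx A_X,\qquad \dim R_X<\dim X,$$
where $R_X$ and $A_X$ are finite disjoint unions of affine spaces. This holds for affine spaces, and it is preserved by $\approx$ and by disjoint unions. If it holds for $X$ and for $Z\subseteq X$ with $\dim Z<\dim X$, then
$$(X\setminus Z)\sqcup A_Z\sqcup R_X\approx X\sqcup R_Z\sqcup R_X\approx A_X\sqcup R_Z,$$
and $\dim A_Z=\dim Z<\dim(X\setminus Z)$. This proves the claim.

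Let $a_X(t)$ and $r_X(t)$ be the polynomials that count the affine spaces in $A_X$ and $R_X$ by dimension. Then $a_X-r_X$ has degree $n=\dim X$, and its value at $t=uv$ is the Hodge--Deligne polynomial of $X$, which depends only on the class of $X$. If $Y$ has the same class, it follows that $\dim Y=n$ and $a_X+r_Y=a_Y+r_X$. Hence
$$X\sqcup R_X\sqcup R_Y\approx A_X\sqcup R_Y\approx A_Y\sqcup R_X\approx Y\sqcup R_X\sqcup R_Y.$$
The set $A_X$ contains a copy of $\A^n$, and the part of this copy that corresponds to $R_X$ has smaller dimension. So a non-empty open subset of $\A^n$ injects into $X$, and Problem~\ref{prob:cancel} removes $R_X\sqcup R_Y$.
\end{proof}

\section{Prerequisites on reductive groups}\label{sect:pre}

Our references for this section are \cite[\S\S14, 15, 20, 21]{Bor} and \cite[\S5.3]{AB}. Let $W=N_G(T)/T$ be the Weyl group, with length function $\ell$, longest element $w_0$ and set of simple reflections $S$. The Galois group acts on $S$. We write $\dot w$ for a representative of $w\in W$.

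Let $\cB=G/B$ be the flag variety, with base point $c=B$. For $b=gB$ we put $U(b)=gUg^{-1}$. Every unipotent element lies in some $U(b)$. The \emph{relative position} $\delta(gB,hB)$ is the element $w\in W$ with $g^{-1}h\in B\dot wB$, and we set
$$\Des(a,b)=\{s\in S\colon \ell(ws)<\ell(w)\},\qquad\text{where } w=\delta(a,b).$$
Thus $\Des(a,b)=\emptyset$ if and only if $a=b$, and $\Des(a,b)=S$ if and only if $\delta(a,b)=w_0$. The Schubert cell $\cB_w=\{b\colon\delta(c,b)=w\}$ is irreducible of dimension $\ell(w)$, and for $b\in\cB_w$ the group $U(b)\cap B$ has dimension $N-\ell(w)$.

For $J\subseteq S$, let $P_J\supseteq B$ be the standard parabolic subgroup, with unipotent radical $V_J$ and Levi factor $L_J\supseteq T$. Put $U_J=U\cap L_J$, so that $U=V_J\rtimes U_J$. Let $w_J$ be the longest element of the subgroup generated by $J$, and let $c_J=\dot w_JB$. A \emph{$J$-residue} is a subset of $\cB$ of the form $\rho=gP_J/B$, and we put $V(\rho)=gV_Jg^{-1}$. The $J$-residues partition $\cB$, and $V(\rho)\subseteq U(b)$ for all $b\in\rho$.

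\begin{itemize}
\item[(R1)] Given $a\in\cB$ and a $J$-residue $\rho$, there is a unique $p\in\rho$ with $\Des(a,p)\cap J=\emptyset$. It is the \emph{projection} $\pr_\rho a$. A point $b\in\rho$ satisfies $J\subseteq\Des(a,b)$ if and only if $\delta(p,b)=w_J$. If $p=gB$, then $u\mapsto guc_J$ is a bijection from $U_J$ to the set of these points $b$.
\item[(R2)] If $b$ lies in the $J$-residue $\rho$ and $J\subseteq\Des(a,b)$, then $U(a)\cap U(b)\subseteq V(\rho)$.
\item[(R3)] Let $K\supseteq k$ be perfect. Every $K$-point of $\cB$ is of the form $u\dot wB$ with $u\in U(K)$ and $\dot w\in N_G(T)(K)$. Every smooth connected unipotent $K$-group is isomorphic, as a $K$-variety, to an affine space.
\item[(R4)] (Kempf \cite[\S4]{Kem}) Let $K\supseteq k$ be perfect and let $G$ act on an affine $K$-variety. If the orbit closure of a $K$-point $x$ contains a $G$-fixed $K$-point $x_0$, then $\lim_{t\to0}\lambda(t)\cdot x=x_0$ for some cocharacter $\lambda$ of $G$ that is defined over $K$.
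\end{itemize}

Here is the reason for (R2). After a translation we may assume that $b=c$ and $a=\dot w^{-1}c$, where $w=\delta(a,b)$. Then $U(a)\cap U(b)$ is the product of the root subgroups for the roots $\alpha>0$ with $w\alpha>0$. Since $w$ makes the simple roots of $J$ negative, none of these $\alpha$ is a root of $L_J$.

Our bijections depend on two choices.

\begin{problem}\label{prob:choices}
Construct a constructible map $\cB\to U\,N_G(T)$, $b\mapsto g_b$, with $g_bB=b$, and a constructible map $\sigma\colon\cU\to\cB$ with $x\in U(\sigma(x))$.
\end{problem}

\begin{proof}[Construction]
The first map is given by (R3) and (C4). For the second, let $x\in\cU$ and $K=k\langle x\rangle$. The closure of the conjugacy class of $x$ contains $1$, since a regular dominant cocharacter contracts $U$ to $1$. By (R4), a cocharacter defined over $K$ contracts $x$ to $1$. This means that $x$ lies in the unipotent radical of the associated parabolic subgroup, that is, $x\in V(\rho)$ for a residue $\rho$ defined over $K$. Now $b=\pr_\rho c$ is a $K$-point of $\cB$ with $x\in U(b)$, and (C4) gives $\sigma$.
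\end{proof}

We record one property of the first map:
\begin{equation}\label{eq:inU}
\text{if } \Des(c,b)\cap J=\emptyset,\quad\text{then}\quad g_bU_Jg_b^{-1}\subseteq U.
\end{equation}
Indeed, $g_b=u\dot w$ with $u\in U$ and $w=\delta(c,b)$, and $w$ keeps the positive roots of $L_J$ positive.

\section{A sieve on the Springer resolution}\label{sect:sieve}

Both $\cU$ and $UU^-$ can be sieved out of the same set. Define
$$E=E'=\{(b,x)\in\cB\times\cU\colon x\in U(b)\}$$
and
$$D(b,x)=\Des(\sigma(x),b),\qquad D'(b,x)=S\setminus\Des(c,b).$$
Then $E^\circ$ consists of the pairs $(\sigma(x),x)$, and $E'^\circ$ consists of the pairs $(b,x)$ with $b\in\cB_{w_0}$. Since $u\mapsto uc_S$ is an isomorphism $U\to\cB_{w_0}$ and $U(c_S)=U^-$, we have constructible bijections
\begin{equation}\label{eq:ends}
\cU\longrightarrow E^\circ,\quad x\mapsto(\sigma(x),x),\qquad\qquad UU^-\longrightarrow E'^\circ,\quad uv\mapsto(uc_S,uvu^{-1}).
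\end{equation}
Call $xB$ the \emph{coset} of the pair $(b,x)$. Both maps in \eqref{eq:ends} preserve cosets.

\begin{problem}\label{prob:fJ}
Construct a constructible family of coset-preserving bijections
$$f_J\colon E_J\longrightarrow E'_J,\qquad J\subseteq S.$$
\end{problem}

\begin{proof}[Construction]
Let $(b,x)\in E_J$, let $\rho$ be the $J$-residue of $b$, and put
$$p=\pr_\rho\sigma(x),\qquad p'=\pr_\rho c.$$
We have $J\subseteq\Des(\sigma(x),b)$ and $x\in U(\sigma(x))\cap U(b)$, so $x\in V(\rho)$ by (R2). By (R1), there is a unique $u\in U_J$ with $b=g_puc_J$. We move the information in $u$ from the flag to the group element and define
$$f_J(b,x)=\bigl(p',\;x\cdot g_{p'}ug_{p'}^{-1}\bigr).$$
Since
\begin{equation}\label{eq:semi}
U(p')=V(\rho)\rtimes g_{p'}U_Jg_{p'}^{-1}
\end{equation}
and $\Des(c,p')\cap J=\emptyset$, this pair lies in $E'_J$. By \eqref{eq:inU}, it has the same coset as $(b,x)$.

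Conversely, let $(p',x')\in E'_J$ and let $\rho$ be the $J$-residue of $p'$, so that $p'=\pr_\rho c$. By \eqref{eq:semi}, there are unique $x\in V(\rho)$ and $u\in U_J$ with $x'=x\cdot g_{p'}ug_{p'}^{-1}$. Put $p=\pr_\rho\sigma(x)$ and $b=g_puc_J$. Then $b\in\rho$, so $x\in U(b)$, and $J\subseteq\Des(\sigma(x),b)$ by (R1). Hence $(b,x)$ lies in $E_J$, and it is the only preimage of $(p',x')$.

Each $f_J$ is constructible over $\bar k$, and the whole construction commutes with $\operatorname{Aut}(\Omega/k)$, which permutes the sets $J$. So the family is constructible by (C2).
\end{proof}

Problem~\ref{prob:sieve} and \eqref{eq:ends} now give a constructible bijection
\begin{equation}\label{eq:stable}
UU^-\sqcup R\longrightarrow\cU\sqcup R,
\end{equation}
each step of which preserves cosets. If $k=\F_q$, we may restrict it to $\F_q$-points by (C3). The set $R(\F_q)$ is finite, so the iteration from Problem~\ref{prob:GM} turns \eqref{eq:stable} into a coset-preserving bijection
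$$U(\F_q)\,U^-(\F_q)\longrightarrow\cU(\F_q).$$
This is already a bijective proof of the formulas of Steinberg and Kawanaka, and it uses neither of them. However, we have no bound independent of $q$ for the number of iterations. The next section removes this defect.

\section{Bijections with affine space}\label{sect:final}

We treat one coset at a time. In most cosets, the summand $R$ is small enough to be cancelled.

\begin{problem}\label{prob:full}
Given $g\in G(k)$ that lies in no $P_J$ with $J\neq S$, construct a constructible bijection
$$UU^-\cap gB\longrightarrow\cU\cap gB.$$
\end{problem}

\begin{proof}[Construction]
Let $E(g)$ and $E'(g)$ be the subsets of $E$ and $E'$ that consist of the pairs with coset $gB$. The maps $f_J$ restrict to these subsets, so Problem~\ref{prob:sieve} gives
$$E'(g)^\circ\sqcup R\approx E(g)^\circ\sqcup R,\qquad \dim R\le\dim\bigl(E'(g)\setminus E'(g)^\circ\bigr).$$
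By \eqref{eq:ends}, it is enough to check the hypotheses of Problem~\ref{prob:cancel} with $n=N$.

Let $(b,x)\in E'(g)$ with $b\in\cB_w$. Since $xb=b$ and $xc=gc$, we have $\delta(gc,b)=\delta(c,b)=w$, and so $b\in\cB_w\cap g\cB_w$. Given $b$, the element $x$ is determined up to right multiplication by $U(b)\cap B$. Hence these pairs form a set of dimension at most
\begin{equation}\label{eq:dim}
\dim(\cB_w\cap g\cB_w)+N-\ell(w).
\end{equation}

Suppose that $w\neq w_0$. The stabilizer of the closure $\overline{\cB_w}$ is a closed subgroup containing $B$, and it is proper because $\overline{\cB_w}\neq\cB$. It is therefore some $P_J$ with $J\neq S$, and does not contain $g$. So $\overline{\cB_w}$ and $g\overline{\cB_w}$ are distinct irreducible closed sets of dimension $\ell(w)$. Their intersection has smaller dimension, and \eqref{eq:dim} is less than $N$. This shows that $\dim R<N$.

Now let $w=w_0$. The group $U(b)$ acts simply transitively on the points in relative position $w_0$ to $b$. So for each $b\in\cB_{w_0}\cap g\cB_{w_0}$ there is exactly one $x\in U(b)$ with $xc=gc$, and
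$$E'(g)^\circ\approx\cB_{w_0}\cap g\cB_{w_0}.$$
The right-hand side is a non-empty open subset of $\cB_{w_0}\cong U\cong\A^N$, as required.
\end{proof}

We can now assemble the main bijection. The reduction to a Levi subgroup in the next construction also appears in \cite[\S2]{Tri}.

\begin{proof}[Construction for Problem~\ref{prob:main}]
By (C4), applied to the maps $y\mapsto yB$ from $UU^-$ and $\cU$ to $\cB$, it suffices to construct a bijection between the fibres over a point $d\in\cB$ that is constructible over $k\langle d\rangle$. We replace $k$ by this field. By (R3) we have $d=gB$ with $g\in G(k)$.

Let $I\subseteq S$ be the smallest subset with $g\in P_I$. It is Galois stable, so $L=L_I$ is a quasi-split group over $k$, with Borel subgroup $B_L=B\cap L$. Since $V_I\subseteq B$, we may replace $g$ by its component in $L$. Then $g$ lies in no proper standard parabolic subgroup of $L$. An element of $P_I=LV_I$ is unipotent if and only if its component in $L$ is. Moreover, if $u\in U$, $v\in U^-$ and $uv\in P_I$, then $v$ lies in $U^-\cap P_I=U^-\cap L$, a group that we denote by $U_I^-$. As $gB=gB_LV_I$, it follows that
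$$UU^-\cap gB=(U_IU_I^-\cap gB_L)\,V_I\qquad\text{and}\qquad\cU\cap gB=(\cU\cap gB_L)\,V_I,$$
where in both cases the two factors of an element are unique. Apply the bijection from Problem~\ref{prob:full} for the group $L$ to the first factor, and leave the second factor as it is.
\end{proof}

This proves one direction of \eqref{eq:iff}. For the other, let $G$ be any connected reductive group over $k$ with $\cU\approx\A^{2N}$. If $k$ is finite, then $G$ is quasi-split by Lang's theorem. Let $k$ be infinite. By \cite{St65}, the regular unipotent elements form a dense open subset of the irreducible variety $\cU$, and each of them lies in a unique Borel subgroup. The other unipotent elements correspond to a subset of $\A^{2N}$ of smaller dimension, which cannot contain all $k$-points. By (C3), there is a regular unipotent element in $G(k)$. The Borel subgroup that contains it is Galois stable, and so $G$ is quasi-split.

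\begin{proof}[Construction for Problem~\ref{prob:nil}]
For both choices of $\fv$, the $B$-stable subspace $\fn$ is the sum of the one-dimensional $T$-weight spaces for the positive roots. Write $\fn=\fv_J\oplus\fn_J$, where $\fv_J$ and $\fn_J$ collect the roots of $V_J$ and of $U_J$, respectively. The subspace $\fv_J$ is $P_J$-stable, being $\Lie V_J$ or the annihilator of $\Lie P_J$. So we may define $\fn(b)=g\fn$ for $b=gB$, and $\fv(\rho)=g\fv_J$ for $\rho=gP_J/B$.

The argument for (R2), with weight spaces in place of root subgroups, shows that $\fn(a)\cap\fn(b)\subseteq\fv(\rho)$ whenever $b\in\rho$ and $J\subseteq\Des(a,b)$. If a cocharacter contracts $x\in\fv$ to $0$, then $x\in\fv(\rho)$ for the residue $\rho$ of the associated parabolic subgroup. As in Problem~\ref{prob:choices}, we therefore get a constructible map $\sigma\colon\cN\to\cB$ with $x\in\fn(\sigma(x))$. Finally, $U_J$ and $\fn_J$ are affine spaces of the same dimension over $k\langle J\rangle$, by (R3). So (C4) gives a constructible family of bijections $\theta_J\colon U_J\to\fn_J$.

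Put $E=E'=\{(b,x)\colon x\in\fn(b)\}$, and define $D$ and $D'$ as in Section~\ref{sect:sieve}. With $\rho$, $p'$ and $u$ as in Problem~\ref{prob:fJ}, set
$$f_J(b,x)=\bigl(p',\;x+g_{p'}\theta_J(u)\bigr).$$
The decomposition $\fn(p')=\fv(\rho)\oplus g_{p'}\fn_J$ takes the place of \eqref{eq:semi}, and the same inverse construction shows that $f_J$ is a bijection $E_J\to E'_J$.

We have $E^\circ\approx\cN$, and $(u,y)\mapsto(uc_S,uy)$ is an isomorphism from $U\times\fn(c_S)\cong\A^{2N}$ to $E'^\circ$. The set $E'\setminus E'^\circ$ is a vector bundle of rank $N$ over $\cB\setminus\cB_{w_0}$, so its dimension is less than $2N$. Problems~\ref{prob:sieve} and~\ref{prob:cancel} complete the construction.
\end{proof}

\section{Concluding remarks}

We have given two bijective proofs of Steinberg's theorem. The one in Section~\ref{sect:sieve} is completely determined by the choices in Problem~\ref{prob:choices}, but we cannot bound its number of steps independently of $q$. The one in Section~\ref{sect:final} is a single algebraic rule, at the price of the further choices made in Problem~\ref{prob:cancel}. Neither is canonical. It would be interesting to know whether $\sigma$ and $g_b$ can be chosen so that the involution principle, applied directly to \eqref{eq:stable}, stops after a bounded number of steps over every field.

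Steinberg also showed in \cite{St68} that $G$ has exactly $q^{2N}$ maximal tori defined over $\F_q$. Our sieve does not apply to this count. Is the variety $G/N_G(T)$ of maximal tori piecewise isomorphic to $\A^{2N}$, and hence to $\cU$, for every complex reductive group?

\end{document}
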